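# Long-lived optimal dipole squeezing and exact revivals of a two-level atom in three variants of the multi-photon q-deformed Jaynes-Cummings model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The population inversion and dipole squeezing of a two-level atom are studied analytically in the Arik-Coon, Penson-Solomon and Quesne variants of the $m$-photon $q$-deformed Jaynes-Cummings model, with the field initially in a deformed coherent state of mean photon number $\bar n$. When the oscillator spectrum is bounded and $\bar n$ is large, the Rabi oscillations decay, at most times, as $t^{-1/(\bar n|\ln q|)}$. Detuning can halve this exponent but cannot reduce it further. Over an explicit range of detunings the squeezing comes within $O(1/\bar n)$ of its absolute limit, and it survives for a time exponential in $\bar n$, whose rate is determined. When the spectrum is unbounded and $m\ge2$, the limit cannot be approached. Finally, all parameters giving exactly periodic revivals are listed. They require $m\le4$ and an integer growth ratio of the spectrum, and they include resonant cases.

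## 1. Introduction

The Jaynes-Cummings model (JCM) [1] is the standard setting for studying the effect of field quantization on a single atom. Among its predictions are collapses and revivals of the inversion [2] and squeezing of the atomic dipole [3]. Its behavior in strong fields is understood through the evolution of the two dressed branches [4] and through Poisson summation [5]. For a coherent field, the resulting time scales are powers of the mean photon number.

Nonlinear extensions alter this picture. The intensity-dependent coupling of Buck and Sukumar [6] makes the squared Rabi frequency a perfect square and the inversion periodic. In a Kerr medium, suitable detunings give periodic or nearly periodic dynamics [7-9]. Sivakumar [10] found superstructures in the inversion at the critical detuning, where the Rabi frequency is stationary at the mean photon number. Okeyo [11] recently analyzed such stationary points for both rotating and counter-rotating couplings. In another direction, field states have been designed that rotate the atom, at a chosen instant, without leaving it entangled [12].

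Deformed oscillator algebras were brought into the JCM in [13-15]. Naderi, Soltanolkotabi and Roknizadeh [16] compared three two-photon models, based on the deformed coherent states (DCS) of Arik and Coon [17], Penson and Solomon [18] and Quesne [19]. Using numerical plots and a second-order expansion of the Rabi frequency, they reported irregular inversion and weakened squeezing at resonance. At nonzero detuning they found superstructures and, in two variants, enhanced squeezing. To our knowledge, the attainable strength and lifetime of this squeezing, and the possibility of exact revivals, have remained undetermined.

Our purpose is to treat these questions at fixed deformation, without truncating the Rabi frequency. We obtain a collapse law with an error bound uniform in time span and detuning (Result 1), a complete list of the periodic cases (Result 2), and the strength and lifetime of the squeezing (Results 3 and 4).

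Section 2 recalls the model and Section 3 its solution. Section 4 introduces the three variants and derives a strong-field form of the state that holds for all times. Section 5 treats the inversion and the dipole squeezing, and Section 6 concludes.

## 2. The multi-photon deformed JCM

Following [16], we take ($\hbar=1$)

$$\hat H=\omega\hat A^+\hat A+\tfrac12\omega_0\hat\sigma_z+g(\hat A^{+m}\hat\sigma^-+\hat A^m\hat\sigma^+),\qquad \hat A=\hat af(\hat N). \tag{1}$$

Here $\omega,g>0$, $\omega_0$ is real, and the detuning is $\Delta=\omega_0-m\omega$. We write $\{n\}=nf^2(n)$ and $\{n\}!=\{1\}\cdots\{n\}$.

The states $|g,n\rangle$ with $n<m$ are stationary. On the span of $|e,n\rangle$ and $|g,n+m\rangle$ the Hamiltonian is

$$H_n=E_n+\tfrac12(\delta_n\sigma_z+\gamma_n\sigma_x), \tag{2}$$

where

$$E_n=\tfrac\omega2(\{n\}+\{n+m\}),\quad \delta_n=\omega_0-\omega(\{n+m\}-\{n\}),\quad \gamma_n=2g\sqrt{\frac{\{n+m\}!}{\{n\}!}}. \tag{3}$$

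The Rabi frequency, eigenvalues and spectral projectors are

$$\Omega_n=\sqrt{\delta_n^2+\gamma_n^2},\quad \lambda_{\pm,n}=E_n\pm\frac{\Omega_n}2,\quad \Pi_{\pm,n}=\frac12\Big(1\pm\frac{\delta_n\sigma_z+\gamma_n\sigma_x}{\Omega_n}\Big). \tag{4}$$

## 3. Time evolution of the atom-field state

Let the atom start in a normalized state $\chi=\chi_e|e\rangle+\chi_g|g\rangle$. Let the field start in the DCS $\sum_n Q_n|n\rangle$, with

$$Q_n=\frac{z^n}{\sqrt{\{n\}!\,\exp_f|z|^2}},\qquad \exp_fX=\sum_{n\ge0}\frac{X^n}{\{n\}!}. \tag{5}$$

Put $p_n=|Q_n|^2$ and $\bar n=\sum np_n$. In the Schrödinger picture the amplitudes are

$$\psi_n(t)\equiv\binom{C_{e,n}(t)}{C_{g,n+m}(t)}=\sum_{a=\pm}e^{-i\lambda_{a,n}t}\,\Pi_{a,n}\binom{\chi_eQ_n}{\chi_gQ_{n+m}}. \tag{6}$$

The reduced atomic state $\rho_A$ is determined by the inversion and the dipole,

$$W=\langle\hat\sigma_z\rangle=\sum_n\big(|C_{e,n}|^2-|C_{g,n}|^2\big),\qquad D=\langle\hat\sigma^-\rangle=\sum_nC_{g,n}^*C_{e,n}. \tag{7}$$

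The dipole quadrature of phase $\varphi$ is squeezed when $F_\varphi=1-4[\mathrm{Re}(e^{i\varphi}D)]^2-|W|$ is negative. The function $F_1$ of [16] corresponds to $\varphi=\omega_0t$. Minimizing over $\varphi$ gives

$$F=1-4|D|^2-|W|=4\det\rho_A+W^2-|W|\ \ge\ -\tfrac14. \tag{8}$$

Equality holds exactly when the atom is pure and $|W|=1/2$.

The unitary $\exp[i\theta(\hat N+m\hat\sigma^+\hat\sigma^-)]$ commutes with $\hat H$, so we may take $z\ge0$. For an atom starting in $|e\rangle$ or $|g\rangle$, changing $\arg z$ only rotates $D$. In that case $F_1(t)=F(t)$ at any given time for a suitable $\arg z$.

## 4. The three q-deformed variants

With $[n]=(1-q^n)/(1-q)$ and $0<q\ne1$, the variants are:

a) Arik-Coon: $\{n\}=[n]$.

b) Penson-Solomon: $\{n\}=nr^{n-1}$, where $r=q^{-2}>1$.

c) Quesne: $\{n\}=(q^{-n}-1)/(1-q)$.

Variant (c) with parameters $(q,\omega,g,z,\omega_0)$ is identical to variant (a) with $(q^{-1},\omega/q,gq^{-m/2},z\sqrt q,\omega_0)$, so it needs no separate treatment. We call (a) with $q<1$ the *bounded case*. We call (a) with $q>1$, and (b), the *unbounded cases*.

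For variant (a), Eq. (3) gives $\Omega_n^2=P(q^n)$, where

$$P(x)=(\omega_0-\omega[m]x)^2+\frac{4g^2}{(1-q)^m}\prod_{j=1}^m(1-q^jx). \tag{9}$$

The rest of this section concerns the bounded case with $\bar n$ large. We fix $q$, $m$, $g/\omega$ and a compact interval $I$ of values of $\omega_0/\omega$. The constants $C$ and all $O$-terms depend only on these data. In particular, they do not depend on $\bar n$, $\chi$ or time. Define

$$\Gamma=\frac{2g}{(1-q)^{m/2}},\quad \Omega=\sqrt{\omega_0^2+\Gamma^2},\quad b=\frac{\omega_0+q\Gamma^2/2\omega}{\Omega},\quad \tau=\frac{1+q^m}{1-q^m}. \tag{10}$$

Then

$$P(x)-\Omega^2=-2\omega[m]\Omega b\,x+x^2P_2(x). \tag{11}$$

The polynomial $P_2$ does not depend on $\omega_0$, and $P_2(0)=\omega^2[m]^2+\Gamma^2\sum_{1\le i<j\le m}q^{i+j}>0$. It follows that

$$\lambda_{\pm,n}=\frac{\omega}{1-q}\pm\frac\Omega2-\frac{\omega[m]}2(\tau\pm b)q^n+O(\omega q^{2n}). \tag{12}$$

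Next write $(1-q)z^2=\rho=e^{-\eta}$. Euler's product formula [20] gives

$$p_n=(1-\rho)\rho^n\,\frac{\prod_{j\ge1}(1-\rho q^j)}{\prod_{j=1}^n(1-q^j)},\qquad \bar n=\sum_{j\ge0}\frac{\rho q^j}{1-\rho q^j}=\frac1\eta+O(1). \tag{13}$$

The quotient of products is $1+O(\eta+q^n)$, so $p_n$ is within $O(\eta)$ of a geometric distribution in total variation. Hence, uniformly for real $\ell\ge0$,

$$p_n\le C/\bar n,\qquad \sum_{n\ge\ell}p_n=e^{-\ell/\bar n}+O(1/\bar n). \tag{14}$$

Let $\Pi_\pm$ be the spectral projectors of $h=(\omega_0\sigma_z+\Gamma\sigma_x)/2$. We have $\Pi_{\pm,n}=\Pi_\pm+O(q^n)$ and

$$\frac{Q_{n+m}}{Q_n}=\rho^{m/2}\prod_{j=1}^m(1-q^{n+j})^{-1/2}=1+O(\eta+q^n).$$

We insert these in (6) and *keep the exact eigenvalues*, so that no error grows with time:

$$\psi_n(t)=Q_n\Big[\sum_ae^{-i\lambda_{a,n}t}\,\Pi_a\chi+O(\eta+q^n)\Big]. \tag{15}$$

Now $\sum p_n(\eta+q^n)=O(1/\bar n)$, and the terms with $n<m$ in (7) are also $O(1/\bar n)$. Therefore, for all $t$,

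$$W(t)=\bar W+\mathrm{Re}\big[Be^{i\Omega t}Z(t)\big]+O(1/\bar n), \tag{16}$$

$$D(t)=\sum_{a,a'=\pm}\langle\chi|\Pi_a\sigma^-\Pi_{a'}|\chi\rangle\, e^{i(a-a')\Omega t/2}Z_{aa'}(t)+O(1/\bar n). \tag{17}$$

Here $\bar W=\sum_a\langle\chi|\Pi_a\sigma_z\Pi_a|\chi\rangle$ and $B=2\langle\chi|\Pi_+\sigma_z\Pi_-|\chi\rangle$. The functions $Z$ and $Z_{aa'}$ have the form $\sum_np_ne^{i\nu_nt}$, with frequencies

$$\nu_n=\Omega_n-\Omega\qquad\text{and}\qquad\nu_n^{aa'}=\lambda_{a,n}-\lambda_{a',n+m}-(a-a')\Omega/2, \tag{18}$$

respectively. All these frequencies are $O(\omega q^n)$.

Replacing the five sums by $1$ in (16) and (17), and dropping the errors, gives the inversion $W_0(t)$ and dipole $D_0(t)$ of a classically driven atom with Hamiltonian $h$.

## 5. Dynamics of atomic properties

### 5.1. Collapse of the population inversion

We need a mean-square estimate of a kind familiar from lacunary series [21]. Suppose that $p_n\le p_*$. Suppose also that the indices split into $J$ classes, in each of which $|\nu_k|\le\kappa|\nu_n|$ whenever $k>n$, with $\kappa<1$. Then for every $T>0$,

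$$\frac1T\int_0^T\Big|\sum_np_ne^{i\nu_nt}-\sum_{T|\nu_n|\le1}p_n\Big|^2dt\le C_{J,\kappa}\,p_*. \tag{19}$$

By Minkowski's inequality it is enough to consider one class. The terms with $T|\nu_n|\le1$ differ from their initial values by a total of at most $p_*/(1-\kappa)$.

Label the other frequencies $\nu_{(0)},\nu_{(1)},\dots$ by increasing modulus. Then $T|\nu_{(j)}-\nu_{(i)}|\ge(1-\kappa)\kappa^{-j}$ for $i<j$. Expanding the square and integrating bounds their mean square by

$$p_*+\frac{4p_*^2}{1-\kappa}\sum_{j\ge1} j\kappa^j .$$

This proves (19).

For $\omega T\ge1$ put $b_1=\min(1,|b|)$ and

$$\alpha=\frac1{\bar n|\ln q|},\qquad u=(\omega T)^{-\alpha},\qquad v=\min\big(\sqrt u,\ u\,b_1^{-\alpha}\big), \tag{20}$$

with $v=\sqrt u$ when $b=0$. Thus $u\le v\le\sqrt u$.

**Result 1.** *In the bounded case, for every initial atomic state and every $T\ge1/\omega$,*

$$|W(t)-W_0(t)|+|D(t)-D_0(t)|\le C\,\frac{1+\ln\omega T}{\bar n}\qquad(0\le t\le T), \tag{21}$$

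$$\frac1T\int_0^T\big|W(t)-\bar W-v\,(W_0(t)-\bar W)\big|^2dt\le\frac C{\bar n}. \tag{22}$$

By (14), each of the five sums differs from $1$ by at most $(C/\bar n)\sum_n\min(2,C\omega Tq^n)$ on $[0,T]$. This proves (21).

To obtain (22), write $\nu_n=(P(q^n)-\Omega^2)/(\Omega_n+\Omega)$. Choose $\epsilon>0$ so that $\kappa=q(1+\epsilon)/(1-\epsilon)<1$. By (11) there are constants $n_0$ and $M>1$, uniform on $I$, such that for $n\ge n_0$

$$\nu_n=(1+\epsilon_n)\times\begin{cases}P_2(0)\,q^{2n}/2\Omega,&q^n\ge M|b|,\\[2pt] -\omega[m]\,b\,q^n,&q^n\le|b|/M,\end{cases}\qquad|\epsilon_n|\le\epsilon. \tag{23}$$

These two ranges are admissible classes in (19). At most $n_0+1+2\ln M/|\ln q|$ indices remain, and we put each in a class of its own.

On the two ranges, $|\nu_n|/\omega$ lies within constant factors of $\max(q^{2n},b_1q^n)$. Apart from a bounded number of indices, the condition $T|\nu_n|\le1$ is therefore equivalent to

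$$n\ge\ell=\frac{\max\{\frac12\ln\omega T,\ \ln(b_1\omega T)\}}{|\ln q|}.$$

Since $e^{-\ell/\bar n}=v$, Eqs. (14) and (19) show that the mean square of $Z(t)-v$ on $[0,T]$ is $O(1/\bar n)$. Equation (22) now follows from (16).

The role of detuning is clearest on the scale $\omega T=q^{-s\bar n}$. The critical detuning $\Delta_c$ of [16] is defined by $P'(q^{\bar n})=0$. By (11), it makes $b$ comparable to $q^{\bar n}$. Hence, up to $O(1/\bar n)$,

$$v=\begin{cases}e^{-s},&\text{for a fixed detuning with }b\ne0,\\ e^{-\max(s/2,\,s-1)},&\text{for }\Delta=\Delta_c,\\ e^{-s/2},&\text{for }\omega_0=-q\Gamma^2/2\omega.\end{cases} \tag{24}$$

The collapse time is thus exponential in $\bar n$, and the critical detuning squares its order of magnitude. The last choice in (24) is optimal, because $v\le\sqrt u$, and it improves on $\Delta_c$ for $s>2$. Any superstructure of fixed height above this envelope occupies only a fraction $O(1/\bar n)$ of the time.

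Physically, the coupling saturates at large $n$. At time $T$, the components with $n\ge\ell$ still drive the atom in phase, whereas the lower components have dephased.

### 5.2. Exactly periodic revivals

We now allow all variants and any admissible $z\neq0$. For an initially excited atom,

$$W(t)=1-\sum_np_n\frac{\gamma_n^2}{\Omega_n^2}(1-\cos\Omega_nt). \tag{25}$$

A complete revival, $W(T)=1$ with $T>0$, occurs exactly when every $\Omega_n$ is an integer multiple of $\Omega_*=2\pi/T$. The inversion then has period $T$ for every initial state.

**Result 2.** *A complete revival occurs in variants (a) and (b) if and only if the parameters appear in Table 1. In particular, none occurs for $m\ge5$.*

**Table 1.** All exactly periodic cases. It is understood that $g^2>0$.

| Variant, $m$ | Integer $\ge2$ | Conditions | $\Omega_n$ |
|---|---|---|---|
| (a), 1 | $q$ | $\frac{\omega_0}\omega\in\mathbb Q$, $\ g^2=\frac{\omega(q-1)(q\omega_0-\omega)}{q^2}$ | $\omega q^n+\omega_0-\frac{2\omega}q$ |
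| (a), 2 | $q$ | $\frac{\omega_0}\omega\in\mathbb Q$, $\ g^2=\frac{(q\omega_0-(q+1)\omega)(q^2\omega_0-(q+1)\omega)}{q^2}$ | $\frac{\lvert((q+1)^2\omega-2q^2\omega_0)q^n+(q+1)(\omega_0-2\omega/q)\rvert}{q-1}$ |
| (a), 3 | $y=\sqrt q$ | $\omega_0=-\frac{\omega[3]}{e_2}$, $\ 4g^2=(q-1)^3\omega_0^2$ | $\lvert\omega_0(e_3y^{3n}+e_1y^n)\rvert$ |
| (a), 4 | $q$ | $\omega_0=\frac{\omega[4](\zeta_--\zeta_+)}{\xi_--\xi_+}$, $\ g=\frac{\omega[4](q-1)^2}{q^5(\xi_--\xi_+)}$ | $\frac{\omega[4](2q^{2n}-(\xi_-+\xi_+)q^n+\zeta_-+\zeta_+)}{\xi_--\xi_+}$ |
| (b), 2 | $r=q^{-2}$ | $\omega_0=0$, $\ g^2=\frac{2\omega^2(r^2+1)}{r^3}$ | $\omega r^{n-1}((r^2+3)n+2r^2+4)$ |

In the third row, $e_1,e_2,e_3$ are the elementary symmetric functions of $\varepsilon_1y,\varepsilon_2y^2,\varepsilon_3y^3$, for any signs $\varepsilon_j$. In the fourth row, the numbers $q^{-1},\dots,q^{-4}$ are split into two pairs. The pair containing $q^{-1}$ has sum $\xi_-$ and product $\zeta_-$, and the other pair has sum $\xi_+$ and product $\zeta_+$.

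Assume that a complete revival occurs. In the bounded case the convergent sequence $\Omega_n/\Omega_*$ of integers would be eventually constant, contradicting (11). For the unbounded cases we first establish two facts.

*(i) The squared frequency is a polynomial square, up to a factor $x$.* Write $\Omega_n^2=P(n,r^n)$ with $P$ a real polynomial, taking $r=q$ in variant (a).

We use Zannier's theorem [22]. It states that if an exponential polynomial $\sum B_i(n)\beta_i^n$ is defined over a field finitely generated over $\mathbb Q$, and is a square in that field for every $n\ge0$, then it is the square of an exponential polynomial. Here the field is generated by $r$, $\Omega_*$ and the coefficients of $P$.

Restrict to $n=Nk$, with $N$ chosen so that the $N$th powers of $r$ and of the bases occurring in the square root generate a torsion-free group. Choose a basis $\vartheta_1,\dots,\vartheta_d$ of this group with $r^N=\vartheta_1^l$, $l\ge1$. The functions $k,\vartheta_1^k,\dots,\vartheta_d^k$ are algebraically independent. So $P(Nk,X_1^l)$ is a square in $\mathbb C[k,X_1^{\pm1},\dots,X_d^{\pm1}]$.

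The substitution $x=X_1^l$ is unramified away from zero and preserves the multiplicities of all factors other than $x$. Consequently

$$P(n,x)=x^{\iota}S(n,x)^2,\qquad \iota\in\{0,1\}. \tag{26}$$

The polynomial $S$ is real because $P(n,r^n)>0$.

*(ii) Integrality.* Let $y>1$, and suppose that a finite sum $\sum_jc_jy^{jn}$, with distinct integers $j\ge0$ and real $c_j\ne0$, is an integer for all $n\ge0$. Then each $y^j$ is an integer and each $c_j$ is rational.

Indeed, Fatou's lemma [23] says that the minimal characteristic polynomial of an integer linear recurrence sequence has integer coefficients. Hence $\prod_j(X-y^j)\in\mathbb Z[X]$. A Galois automorphism permutes its roots and respects the relations $(y^i)^j=(y^j)^i$. It therefore multiplies all exponents by one constant, which must be $1$. Each $y^j$ is thus a rational algebraic integer, and the $c_j$ are rational by Vandermonde's formula.

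*Variant (a).* Put $y=\sqrt q$, $\Lambda(x)=\omega[m]x-\omega_0$ and $K=4g^2/(q-1)^m$. By (26), $P(Y^2)=R(Y)^2$ for a real polynomial $R$. Fact (ii) applies to $R(y^n)/\Omega_*$.

In particular, some power of $y$ is an integer greater than $1$, so neither $y$ nor $q$ is an algebraic unit. *No sum $\sum_{j=1}^m\pm y^{j}$ or $\sum_{j=1}^m\pm q^{j}$ can therefore vanish*, and the same holds with negative exponents.

Since $\deg P=\max(2,m)$, we have $\iota=0$ when $m=1$ or $m$ is even. In these cases

$$(S+\Lambda)(S-\Lambda)=K\prod_{j=1}^m(q^jx-1). \tag{27}$$

For $m=1$, take $S$ with leading coefficient $\omega$. Then $S+\Lambda=2\omega(x-1/q)$ and $S-\Lambda=2\omega_0-2\omega/q$. Equation (27) and fact (ii) give the first row.

For $m=2$, the sign of $S$ can be chosen so that $S+\Lambda=\mu_1(q^2x-1)$ and $S-\Lambda=\mu_2(qx-1)$. Subtraction gives

$$\mu_j=\frac{2((q+1)\omega-q^j\omega_0)}{q(q-1)},\qquad \mu_1\mu_2=K>0.$$

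Both coefficients of $S$ are nonzero, so $q$ is an integer. They are commensurate exactly when $\mu_1/\mu_2$ is rational, that is, when $\omega_0/\omega$ is rational. This is the second row.

For $m=4$, we may write $S\pm\Lambda=q^5\sqrt K(x^2-\xi_\pm x+\zeta_\pm)$, where the roots split $q^{-1},\dots,q^{-4}$ into pairs. The linear coefficient of $S$ is nonzero, so $q$ is an integer. Subtraction gives

$$2\omega[4]=q^5\sqrt K(\xi_--\xi_+),\qquad2\omega_0=q^5\sqrt K(\zeta_--\zeta_+).$$

As $q\ge2$, the inequality $\xi_->\xi_+$ places $q^{-1}$ in the pair with sum $\xi_-$. This is the fourth row.

For even $m\ge6$, the polynomials $S\pm\Lambda$ have degree at least three and share their two leading coefficients. Their root sums agree, which gives the forbidden relation $\sum\pm q^{-j}=0$.

For odd $m\ge3$, the polynomial $R$ is odd of degree $m$. The map $Y\to-Y$ sends $R+\Lambda(Y^2)$ to $-(R-\Lambda(Y^2))$, and $R^2-\Lambda(Y^2)^2=K\prod(y^{2j}Y^2-1)$. Thus, for some signs $\varepsilon_j$,

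$$R(Y)+\Lambda(Y^2)=\pm\sqrt K\prod_{j=1}^m(\varepsilon_jy^jY-1).$$

If $m\ge5$, the coefficient of $Y^{m-1}$ on the left vanishes, giving the forbidden relation $\sum\varepsilon_jy^{-j}=0$.

If $m=3$, the even parts give $K=\omega_0^2$ and $\omega[3]=-\omega_0e_2$. The odd parts give $R=\omega_0(e_3Y^3+e_1Y)$. Since $e_1\ne0$, fact (ii) makes $y$ an integer. This is the third row.

*Variant (b).* Now $P=(\Lambda(n)x-\omega_0)^2+K(n)x^m$, with

$$\Lambda(n)=\frac\omega r\big((r^m-1)n+mr^m\big),\qquad K(n)=4g^2r^{m(m-1)/2}(n+1)\cdots(n+m).$$

For $m\ge3$, the leading coefficient in $x$ is $K(n)$. It has simple roots, contradicting (26).

For $m=1$, we need $S=\Lambda x\pm\omega_0$, which makes $K(n)$ a constant multiple of $\Lambda(n)$. This is impossible because $K(-1)=0\ne\Lambda(-1)$.

For $m=2$, the discriminant in $x$ is $-4\omega_0^2K(n)$, so $\omega_0=0$. Then $\Lambda^2+K=S_1(n)^2$. Choosing the sign of $S_1$, we have $S_1+\Lambda=\mu_1(n+1)$ and $S_1-\Lambda=\mu_2(n+2)$. Subtraction gives

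$$\mu_1=-\frac{4\omega}r,\qquad\mu_2=-\frac{2\omega(r^2+1)}r,$$

and $\mu_1\mu_2=4g^2r$ fixes $g$. Fatou's lemma gives $(X-r)^2\in\mathbb Z[X]$, so $r$ is an integer. This is the last row.

Conversely, in each row the displayed factorization holds and gives the listed $\Omega_n$. These are integer multiples of a common frequency, which completes the proof of Result 2.

Two consequences concern the two-photon model of [16]. First, the frequencies in both $m=2$ rows increase strictly for real $n\ge0$. *The superstructures at $\Delta_c$ are therefore never exactly periodic.*

Second, resonance does not force irregular motion. For every integer $q\ge2$, variant (a) has

$$\Delta=0,\quad g=\frac{\omega(q-1)\sqrt{2q+1}}q\quad\Longrightarrow\quad\Omega_n=\omega\Big[(3q+1)q^n-\frac{2(q+1)}q\Big]. \tag{28}$$

For $q=2$ the frequencies are $4\omega,11\omega,25\omega,\dots$, and the inversion returns exactly at $t=2\pi/\omega$.

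### 5.3. Atomic dipole squeezing

We return first to the bounded case. By (12), the frequencies of $Z_{aa'}$ are

$$\nu_n^{aa'}=-\frac{\omega[m]}2\,q^n\times\begin{cases}(1-q^m)(\tau+ab),&a'=a,\\ (1+q^m)(1+ab),&a'=-a,\end{cases}\quad+\,O(\omega q^{2n}).$$

The leading coefficients are nonzero unless $|b|=1$ or $|b|=\tau$. By (10), this excludes at most three values of $\omega_0$.

Suppose that $I$ avoids them. All sufficiently large indices then form one class in (19), and the threshold index is $\ell=\ln(\omega T)/|\ln q|$ up to a bounded error. Each $Z_{aa'}-u$ has mean square $O(1/\bar n)$, and (17) gives

$$\frac1T\int_0^T|D(t)-uD_0(t)|^2dt\le\frac C{\bar n}. \tag{29}$$

Let $F_*(t)$ be the minimum of $F$ over the Rabi period $[t,t+2\pi/\Omega]$. Put $c=\omega_0^2/\Omega^2$ and

$$\Phi(u,v)=\min_{2c-1\le w\le1}\Big\{1-u^2(1-w^2)-|(1-v)c+vw|\Big\}. \tag{30}$$

**Result 3.** *In the bounded case, let the atom start in $|g\rangle$ or $|e\rangle$, and let $T\ge1/\omega$. If $|\omega_0|\le\sqrt3\,\Gamma$, then*

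$$-\frac14\le F_*(t)\le-\frac14+C\,\frac{1+\ln\omega T}{\bar n}\qquad(0\le t\le T). \tag{31}$$

*Whether or not this condition holds, if $|b|\notin\{1,\tau\}$ throughout $I$, then*

$$\frac1T\int_0^T|F_*(t)-\Phi(u,v)|^2dt\le\frac C{\bar n}. \tag{32}$$

For these initial states the classical motion is

$$W_0=\mp w,\qquad\bar W=\mp c,\qquad4|D_0|^2=1-w^2,\qquad w=c+(1-c)\cos\Omega t.$$

The variable $w$ passes through $1/2$ in each period exactly when $c\le3/4$, that is, when $|\omega_0|\le\sqrt3\,\Gamma$. Since $F$ is Lipschitz in $W$ and $D$, Eqs. (8) and (21) give (31).

Each of the five sums has time derivative bounded by $\sum p_n|\nu_n|=O(\omega/\bar n)$, so it changes by $O(1/\bar n)$ during one period. Inserting (16) and (17) in (8) and minimizing over that period gives

$$|F_*(t)-\Phi(u,v)|\le C\Big(\frac1{\bar n}+|Z(t)-v|+\sum_{a,a'}|Z_{aa'}(t)-u|\Big).$$

The mean-square bounds already proved now give (32).

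For $c\le3/4$ the minimum in (30) is elementary. Replacing a negative $w$ by $-w$ cannot increase the expression. For $w\ge0$ the minimizer is $\min(1,v/2u^2)$, which lies in the allowed interval because it is at least $1/2$. Thus

$$\Phi(u,v)=\begin{cases}1-u^2-\dfrac{v^2}{4u^2}-(1-v)c,&v\le2u^2,\\[4pt](1-v)(1-c),&v\ge2u^2.\end{cases} \tag{33}$$

At a fixed detuning with $|b|\notin\{0,1,\tau\}$ we have $v=u+O(1/\bar n)$. For $u<1$, the function $\Phi(u,u)$ is negative above

$$u_c=\tfrac12\Big(c+\sqrt{(1-c)(3-c)}\Big)$$

and positive below it. The lifetime of the squeezing is therefore

$$\omega T_{\rm sq}=q^{-s_c\bar n},\qquad s_c=\ln(1/u_c), \tag{34}$$

in the following precise sense. Fix $s>0$ and take $\omega T=q^{-s\bar n}$. By (32) and Chebyshev's inequality, outside a fraction $O_s(1/\bar n)$ of the times $t\in[0,T]$, we have $F_*(t)<0$ if $s<s_c$ and $F_*(t)>0$ if $s>s_c$.

Detuning is not needed for optimal squeezing. At two-photon resonance the condition for (31) reads $g/\omega\ge(1-q)/\sqrt3$. For the coupling $g/\omega=0.1$ used in [16], it holds whenever $0.83\le q<1$. The weakening of resonant squeezing reported there at $|z|^2=0.5$ does not extend to strong fields in this range.

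The unbounded cases behave differently.

**Result 4.** *In an unbounded case with $m\ge2$, there is $\epsilon(q,m)>0$ such that*

$$F(t)\ge-\tfrac14+\epsilon(q,m) \tag{35}$$

*for all $t,z,g,\omega,\omega_0$, when the atom starts in $|g\rangle$ or $|e\rangle$.*

We use two properties of the photon distribution. First, $\{n+1\}\ge\beta\{n\}$, with $\beta=q$ in (a) and $\beta=r$ in (b). Since $p_{n+1}/p_n=|z|^2/\{n+1\}$, a most probable photon number $n_*$ satisfies

$$p_{n_*+k}\le\beta^{-|k|(|k|-1)/2}\qquad(k\in\mathbb Z), \tag{36}$$

where $p_n=0$ for $n<0$.

Second, $\sum p_nY^n=\exp_f(|z|^2Y)/\exp_f|z|^2$ has no nonreal zeros. In (a) this follows from Euler's formula [20],

$$\exp_fX=\prod_{j\ge0}\big(1+(1-q^{-1})q^{-j}X\big).$$

In (b), $\exp_fX=\sum q^{n(n-1)}X^n/n!$ is the deformed exponential function, whose zeros are known to be real and negative for $0<q<1$ [24].

Suppose that $F\to-1/4$ along some sequence of parameters and times. Conservation of excitations gives $|C_{g,n}|^2+|C_{e,n-m}|^2=p_n$ for the initial state $|g\rangle$. For $|e\rangle$, the right side is $p_{n-m}$.

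Translate the index of both amplitudes by $n_*$, or by $n_*+m$, respectively. This leaves $W$ and $D$ unchanged. By (36), a subsequence of the translated amplitudes converges in $\ell^2(\mathbb Z)$ to sequences $c_g,c_e$. The translated distributions converge to

$$p(k)=|c_g(k)|^2+|c_e(k-m)|^2.$$

The limit has $F=-1/4$. By (8), $c_g$ and $c_e$ are proportional, with squared norms $w$ and $1-w$, where $w=1/4$ or $3/4$. For a probability distribution $\pi$ we therefore have $p(k)=w\pi(k)+(1-w)\pi(k-m)$, or

$$G(Y)\equiv\sum_kp(k)Y^k=\big(w+(1-w)Y^m\big)\sum_k\pi(k)Y^k. \tag{37}$$

Both series converge for all $Y\ne0$, by (36) and $\pi\le4p$. For $m\ge2$, it follows that $G$ vanishes at $(w/(1-w))^{1/m}e^{i\pi/m}$, which lies in the open upper half-plane.

On the other hand, (36) makes $G$ a locally uniform limit of functions with no zeros in that half-plane, and $G(1)=1$. This contradicts Hurwitz's theorem and proves (35).

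Thus, at fixed $q\neq1$ and $m\ge2$, the absolute squeezing limit can be approached in these models if and only if the oscillator spectrum is bounded.

## 6. Conclusions

We have determined the collapse law, the exactly periodic cases and the attainability of optimal dipole squeezing in three variants of the multi-photon $q$-deformed JCM. With a bounded spectrum, the collapse follows a power law whose exponent is inversely proportional to the mean photon number. Squeezing then approaches $-1/4$ in every Rabi period up to any time with $\ln\omega T\ll\bar n$, provided $|\omega_0|\le\sqrt3\,\Gamma$, and it disappears on the exponential scale (34). With an unbounded spectrum and $m\ge2$, it stays a fixed distance from this limit. Exact revivals occur only for the strongly deformed models of Table 1, and never at the two-photon critical detuning.

These statements concern the lossless Hamiltonian (1). The constants in Results 1 and 3 are not claimed to be uniform as $q\to1$, and the mean-square laws allow rare revivals. The gap in Result 4 is not given explicitly, and that result does not cover $m=1$.
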